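# Convergence of damped invaded cluster dynamics to the Ising critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invaded cluster algorithm is analyzed for the Ising model on a torus of side $L$ in any dimension $d\ge2$. Suppose that the invasion level may change by at most $\delta$ per step, where $\delta$ can be as large as a fixed power of $1/\log L$. We prove that the algorithm then finds the critical point from any initial state in $2/\delta$ steps, and that local observables converge to their critical values. For the unmodified algorithm we prove the same limits, provided that the standard deviation of the bond fraction decays faster than a fixed power of $1/\log L$.

---

Cluster methods such as the Swendsen–Wang (SW) algorithm [1] are efficient near a critical point, but they must be told where that point is. The invaded cluster (IC) algorithm of Machta, Choi, Lucke, Schweizer and Chayes [2] appears to find it unaided. The evidence, in Ref. [2] and since [3,4], consists of simulations and a heuristic feedback argument. The support is also numerical for the variants of Tomita and Okabe [5] and of Balog and Uzelac [6], which limit the motion of the temperature, and for a related critical recursion [7]. The nearest theorems known to us concern a static planar model with a magnetization-dependent temperature [8] and SW dynamics at a fixed temperature [9]. Here we give what is, to our knowledge, the first proof of convergence for an algorithm of IC type on $\mathbb Z^d$.

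We begin with the algorithms. The spins occupy a periodic cubic lattice of $N=L^d$ sites, and a bond is *satisfied* if its two spins agree. Step $t$ starts from spins $\sigma_t$ and gives every bond a fresh uniform label in $[0,1]$. A level $u_t$ is chosen, and the satisfied bonds with labels at most $u_t$ form the occupied set $\omega_t$. The clusters of $\omega_t$ then receive independent fair signs, which defines $\sigma_{t+1}$. Let $f_t$ be the fraction of satisfied bonds that are occupied.

The SW algorithm takes $u_t=p=1-e^{-\beta}$, and $p_c$ denotes the critical value of $p$. Let $g_t$ be the lowest level at which a cluster spans, with $g_t=1$ if there is none. The IC algorithm takes $u_t=g_t$. We use only two properties of spanning, both of which hold for the rule of Ref. [2]: a spanning cluster has diameter at least $L/4$, and a cluster that winds around the torus spans.

The *damped* IC algorithm, in the spirit of Refs. [5,6], takes

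$$u_t=\text{the point of }[u_{t-1}-\delta,\;u_{t-1}+\delta]\text{ closest to }g_t .$$

Whenever $g_t$ falls in this interval, the step is an ordinary IC step.

For a function $F$ of finitely many spins and bonds, let $\bar F_t$ be the average of its translates in $(\sigma_{t+1},\omega_t)$. Let $\langle F\rangle_c$ be its infinite-volume critical expectation. The following results hold with a constant $A=A(d)$, for every $\epsilon>0$ and all $L\ge L_0(\epsilon,d)$.

**Theorem 1.** *Run the damped algorithm from any $\sigma_1$ and $u_0\in[0,1]$, with $1/N\le\delta\le(\log L)^{-A}$. For every $t\ge2/\delta$,*

$$P(|f_t-p_c|>\epsilon)\le 1/L .$$

*Moreover, uniformly in $t_0\ge 2/\delta$,*

$$\frac1M\sum_{t=t_0+1}^{t_0+M}\mathbb E\,|\bar F_t-\langle F\rangle_c|\to0\qquad\text{as }L,M\to\infty .$$

**Theorem 2.** *In any stationary state of the unmodified IC algorithm,*

$$P(|f-p_c|>\epsilon)\le(\log L)^A\big[\sqrt{\operatorname{var}f}+N^{-1/3}\big].$$

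*If the right side tends to zero, then $\mathbb E|\bar F-\langle F\rangle_c|\to0$.*

Theorem 1 is unconditional, and with the largest $\delta$ it needs only polylogarithmically many steps. The condition in Theorem 2 is much weaker than the decay $\sqrt{\operatorname{var}f}\approx L^{-1/2}$ reported for $d=2$ in Ref. [2]. The further assumption made there, that the spanning cluster has vanishing density, is not needed.

What prevents the level from settling at a wrong value? The feedback argument presumes that the spins are in equilibrium. Out of equilibrium, a thin filament might keep spanning below $p_c$, or domain walls might block spanning above $p_c$. We will show that off-critical SW dynamics removes such defects from the center of a cube, whatever happens outside the cube. A slowly varying level looks constant in most cubes, and this will suffice. The main tool is a local entropy balance, an idea that goes back to Holley and Stroock [10]. The splitting of entropy between spins and bonds follows Ref. [9].

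We first collect the equilibrium input. Let $\Lambda_r(x)=x+[-r,r]^d$ and $\Lambda_r=\Lambda_r(0)$, and let $E_r$ be the set of bonds in $\Lambda_r$. Write $\phi$ for the $q=2$ random-cluster measure on the torus. Write $\phi^\xi_r$ for the measure on $E_r$ with boundary condition $\xi$, where $0$ is free and $1$ is wired. We use monotonicity and the domain Markov property freely [11], together with four known results. The constants in (a) and (b) depend on $p$.

(a) For $p<p_c$, $\phi_n^1(0\leftrightarrow\partial\Lambda_n)\le e^{-cn}$ [12].

(b) Let $p>p_c$. For every $\xi$, with $\phi^\xi_{2n}$-probability at least $1-Ce^{-cn}$, the configuration in $\Lambda_n$ has a cluster that touches all faces and contains all occupied paths in $\Lambda_n$ of diameter at least $n$ [13]. Also, $\phi^1_{2n}(e)-\phi^0_{2n}(e)\le Ce^{-cn}$ for the occupation probability of each $e\in E_n$ [14]. For $d=2$ both statements follow from (a) by duality.

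(c) At $p_c$ the free and wired measures have the same infinite-volume limit, which is ergodic and has no infinite cluster [11,15].

(d) On a graph with $v$ vertices and $m$ bonds, the lazy single-bond Metropolis chain for $q=2$ and $0<p<1$ has relaxation time at most $8v^4m^2$ [16]. A polynomial bound follows for multigraphs [17].

Fix a length $n\ge2$. For $p<p_c$, call a site $x$ *good* if it is not connected to $\partial\Lambda_n(x)$. For $p>p_c$, call it good if

(i) an occupied path joins $\Lambda_n(x)$ to $\partial\Lambda_{4n}(x)$, and

(ii) all occupied paths in $\Lambda_{3n}(x)$ from $\Lambda_{2n}(x)$ to $\partial\Lambda_{3n}(x)$ lie in a single cluster $\mathcal C_x$ of the configuration in $\Lambda_{4n}(x)$.

Other sites are *bad*. If $x$ and $y$ are good neighbors, then $\mathcal C_x$ meets $\mathcal C_y$, because the path in (i) for $y$ contains a path as in (ii) for $x$.

Consider the configuration restricted to a shell $E_{r+w}\setminus E_r$. Let $Z$ count its clusters that meet both $\Lambda_r$ and $\partial\Lambda_{r+w}$, and put $Y=\max(Z-1,0)$. The shell induces a partition of $\Lambda_r$, and bonds outside the shell can reduce the number of classes by at most $Y$. For $w=10n$,

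$$Y\le(2d+1)\,\#\{\text{bad sites in the middle layer }|x|_\infty=r+5n\}.\tag{1}$$

Indeed, each of the $Z$ clusters visits this layer. Below $p_c$ it does so at a bad site. Above $p_c$ it contains either a bad site of the layer or $\mathcal C_x$ for all $x$ in some component of good sites of the layer. The layer is connected, so removing $k$ bad sites leaves at most $\max(1,2dk)$ components.

The equilibrium errors are measured by

$$\alpha_n(p)=\sum_{e\in E_{4n}}[\phi^1_{8n}(e)-\phi^0_{8n}(e)]+\max_\xi\phi^\xi_{8n}(0\text{ is bad}).$$

Since the level moves, we need a bound that is uniform in $p$.

**Lemma 1.** *Let $I\subset[0,1]$ be a closed interval not containing $p_c$. Then $\sup_I\alpha_n\le\exp(-n^{1/10})$ whenever $n$ is a sufficiently large power of $40$.*

*Proof.* The difference $\phi^1_{8n}(e)-\phi^0_{8n}(e)$ is at most the wired probability that an endpoint of $e$ is connected to the boundary. Below $p_c$, the claim therefore follows from (a) and monotonicity in $p$.

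Above $p_c$, apply (b) to all translates of $\Lambda_n$ inside $\Lambda_{4n}$. This shows that $\alpha_n(p)$ decays exponentially for each fixed $p$. Now put $n'=40n$ and bound the three contributions to $\alpha_{n'}$.

For the first we use screening by good sites, as in Ref. [14]. Couple $\phi^0_{8n'}$ and $\phi^1_{8n'}$ monotonically outside $E_{6n'}$. Except with probability $Cn^d\alpha_n$, the configurations agree on the shell of inner radius $6n'$ and width $10n$, and its middle layer is good. Then $Y=0$, the induced boundary conditions coincide, and the interiors can be coupled identically. Otherwise, condition on the exposed bonds and try again at radius $5n'$. Each summand in $\alpha_{n'}$ is thus at most $(Cn^d\alpha_n)^2$.

If (ii) fails at scale $n'$, the layers of radii $2n'+5n$ and $2n'+25n$ must each contain a site that is bad at scale $n$. Cubes of radius $8n$ around these two sites are disjoint, so this also has probability at most $(Cn^d\alpha_n)^2$.

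Failure of (i) is a decreasing event, so its probability is at most $\alpha_{n'}(\min I)$. Altogether,

$$\alpha_{40n}\le Cn^{3d}\alpha_n^2+Ce^{-cn}\quad\text{uniformly on }I .$$

Since $40^{1/10}<2$, the claimed bound passes from $n$ to $40n$ once $n\ge n_1(I)$. At each $p$ it holds strictly for some power of $40$ beyond $n_1$. By continuity it holds at that scale in a neighborhood of $p$, and compactness finishes the proof. ∎

From here on $c$ and $C$ depend only on $d$. In Lemmas 2–4 we assume $e^{-n}\le p\le1-e^{-n}$. Let $\pi_\sigma$ be the law that occupies each satisfied bond independently with probability $p$. Write

$$K(\mu|\nu)=\sum\mu\log(\mu/\nu),\qquad \Delta(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$$

for the relative entropy and the Hellinger distance. Neither increases under a Markov kernel, and [18]

$$\Delta^2\le K\le\big(2+\log\max(\mu/\nu)\big)\Delta^2.\tag{2}$$

Now let $\omega$ be an *arbitrary* random bond configuration, and obtain $\sigma$ by giving its clusters independent fair signs. In equilibrium, $\omega$ given $\sigma$ would have law $\pi_\sigma$. The next lemma is a local, approximate converse.

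**Lemma 2.** *Let $S$ be a set of bonds in $Q=\Lambda_{8n}(x)$, and suppose the other bonds of $Q$ have nonrandom states. Let $\phi^0,\phi^1$ be the free and wired measures on $Q$, conditioned on those states. For a set of sites $X\supset Q$, put $h=\mathbb E\,K(\mathrm{law}(\omega_S\,|\,\sigma_X)\,|\,\pi_\sigma)$. There are coupled configurations $\omega^0\subset\omega'\subset\omega^1$ on $S$ such that $\omega^i$ is within $e^{-n}$ of $\phi^i$ in total variation, and*

$$\Delta(\omega_S,\omega')^2\le n^Ch .$$

*Proof.* Define a chain $\mathcal P$ on configurations of $S$. With probability $1/2$ it does nothing. Otherwise it picks $e\in S$ uniformly and resets it to be occupied with probability $p\,s_e$, where $s_e=P(e\text{ is satisfied}\,|\,\omega_S)$.

Let $s_e^0$ equal $1$ if the endpoints of $e$ are connected under the free boundary condition, possibly through $e$ itself, and $1/2$ otherwise. Define $s_e^1$ likewise for the wired condition. Because the signs are fair, $s_e^0\le s_e\le s_e^1$. On configurations of probability zero we set $s_e=s_e^0$.

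Run $\mathcal P$ from the law $\nu$ of $\omega_S$. Run the chains defined by $s^0$ and $s^1$ from the empty and full configurations. Both $s_e^0$ and $s_e^1$ are increasing, so common random numbers keep the three chains ordered.

The outer chains are the single-bond dynamics of Ref. [19], reversible for $\phi^0$ and $\phi^1$. Their transition probabilities are at least $\max(1-p,p/2)\ge1/3$ times the Metropolis ones. Every configuration has equilibrium probability at least $\exp(-Cn^{d+1})$. By (d), the outer chains are therefore within $e^{-n}$ of equilibrium after $k=n^C$ steps. Let $\omega^0,\omega',\omega^1$ be the three states at that time.

It remains to see how far $\nu$ has moved. Let $\tilde\nu$ be the joint law obtained from that of $(\sigma_X,\omega_S)$ by redrawing $\omega_S$ from $\pi_\sigma$. By (2), the two joint laws are within Hellinger distance $\sqrt h$. Lazily redrawing one random bond from $\pi_\sigma$ leaves $\tilde\nu$ invariant, and it changes the bond marginal of the true law to $\nu\mathcal P$. Hence $\Delta(\nu,\nu\mathcal P)\le2\sqrt h$. The triangle inequality gives $\Delta(\nu,\nu\mathcal P^k)\le2k\sqrt h$. ∎

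In particular, for $0\le G\le1$, the triangle inequality in $\ell^2$ gives

$$\mathbb E\,G(\omega)\le2\,\mathbb E\,G(\omega')+n^Ch.\tag{3}$$

We measure the departure from equilibrium in $\Lambda_r$ by

$$H_r=K(\mathrm{law}(\omega_{E_r})\,|\,\phi_{E_r}),\qquad B_r=\sum_{x\in\Lambda_r}P(x\text{ is bad}),$$

where $\phi_{E_r}$ is the marginal of $\phi$. Both are controlled by the dissipation

$$D_r=\mathbb E\,K(\mathrm{law}(\omega_{E_r}\,|\,\sigma_{\Lambda_r})\,|\,\pi_\sigma).$$

**Lemma 3.** *For $p\ne p_c$, with $w=10n$ and $\kappa=\alpha_n+e^{-n}$,*

$$H_r+B_r\le n^C\,(D_{r+w}+|\Lambda_r|\kappa).$$

*Proof.* Order the bonds of $E_{r+w}$ with those of $E_r$ first. The chain rule gives $D_{r+w}=\sum_e d_e$, where

$$d_e=\mathbb E\,K(\mathrm{law}(\omega_e\,|\,\sigma_{\Lambda_{r+w}},\omega_{<e})\,|\,\pi_\sigma).$$

For $x\in\Lambda_r$, let $h_x$ be the sum of $d_e$ over the bonds of $Q=\Lambda_{8n}(x)$. Then $\sum_xh_x\le Cn^dD_{r+w}$. By convexity, conditioning on fewer bonds can only decrease $d_e$. Lemma 2 therefore applies to all of $Q$ with $h\le h_x$.

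Except with probability $n^C\kappa$, the configurations $\omega^0$ and $\omega^1$ agree in $\Lambda_{4n}(x)$ and $x$ is good in them. By (3), $P(x\text{ is bad})\le n^C(h_x+\kappa)$. Summing over $x$ bounds $B_r$.

Next, $H_r=\sum_{e\in E_r}\mathbb E\,K(a_e|c_e)$, where $a_e$ and $c_e$ are the actual and equilibrium laws of $\omega_e$ given $\omega_{<e}$. Center $Q$ at an endpoint $x$ of $e$. Let $\psi^0$ and $\psi^1$ be the free and wired probabilities in $Q$ that $e$ is occupied, given the earlier bonds of $Q$. The occupation probability under $c_e$ lies between them.

Condition on $\omega_{<e}$, which keeps the signs fair, and apply Lemma 2 to the remaining bonds of $Q$. The resulting $h$ has mean at most $h_x$. The resulting $\omega'$ occupies $e$ with a probability in $[\psi^0-e^{-n},\psi^1+e^{-n}]$. Therefore

$$\mathbb E\,\Delta(a_e,c_e)^2\le n^Ch_x+4\,\mathbb E(\psi^1-\psi^0)+4e^{-n}.$$

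Both $\psi^i$ are increasing functions. For the $\omega'$ of the unconditioned application, this implies

$$\mathbb E(\psi^1-\psi^0)(\omega')\le\mathbb E\psi^1(\omega^1)-\mathbb E\psi^0(\omega^0)\le\alpha_n+2e^{-n}.$$

Now (3) gives $\mathbb E(\psi^1-\psi^0)\le n^C(h_x+\kappa)$. Finally, the occupation probability under $c_e$ lies in $[p/2,p]$, so (2) gives $K(a_e|c_e)\le(n+3)\Delta(a_e,c_e)^2$. Summing over $e$ bounds $H_r$. ∎

We turn to the dynamics. Say that a process is *SW in $\Lambda_R$* if two conditions hold at every step. Given $\sigma_t$, the bonds of $\omega_t$ in $E_R$ have law $\pi_{\sigma_t}$. Given $\omega_t$, the spins $\sigma_{t+1}$ are independent fair signs on its clusters. Nothing is assumed about the bonds outside $E_R$. Let $H_r(t)$, $B_r(t)$ and $D_r(t)$ refer to the pair $(\sigma_{t+1},\omega_t)$.

**Lemma 4.** *For such a process, any $r\le R$, and any shell $E_{r+w}\setminus E_r$,*

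$$H_r(t+1)\le H_{r+w}(t)-D_r(t)+3\,\mathbb E\,Y(\omega_t).$$

*Proof.* Let $\gamma$ and $\zeta$ be the restrictions of $\omega_t$ to the shell and to $E_r$. Let $\sigma$ be the restriction of $\sigma_{t+1}$ to $\Lambda_r$, and let $\nu$ be the joint law of the three. Let $\mu^\gamma(\zeta,\sigma)$ be the equilibrium spin–bond measure on $\Lambda_r$, with sites identified when $\gamma$ connects them. Bonds outside the shell lower the cluster count by at most $Y=Y(\gamma)$, so

$$\phi(\zeta|\gamma)\le2^Y\mu^\gamma(\zeta),\qquad \nu(\sigma|\gamma,\zeta)\le2^Y\mu^\gamma(\sigma|\zeta),\qquad \mu^\gamma(\zeta)\le2^Y\phi(\zeta|\gamma).$$

Define the subprobability measure $\rho(\gamma,\zeta,\sigma)=2^{-Y}\phi(\gamma)\mu^\gamma(\zeta,\sigma)$. The first two inequalities give

$$K(\nu|\rho)\le H_{r+w}(t)+3\log2\;\mathbb EY .$$

Under $\rho$, the law of $\zeta$ given $\sigma$ is $\pi_\sigma$. Summing out $\gamma$ with the log-sum inequality therefore gives

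$$K(\nu|\rho)\ge K(\nu_\sigma|\rho_\sigma)+D_r(t).$$

The kernel $\pi$ carries $\nu_\sigma$ to the law of $\omega_{t+1}$ on $E_r$. It carries $\rho_\sigma$ to $\rho_\zeta$, and $\rho_\zeta\le\phi_{E_r}$ by the third inequality. Hence $K(\nu_\sigma|\rho_\sigma)\ge H_r(t+1)$. ∎

Entropy thus enters a cube only through a shell, while it is dissipated throughout the volume. A weighted sum over radii turns this into a contraction.

**Lemma 5.** *There are $R,T\le n^C$ with the following property. If a process is SW in $\Lambda_R$, with $p\neq p_c$ in $\{0,1\}\cup[e^{-n},1-e^{-n}]$, then from any initial state*

$$P(0\text{ is bad in }\omega_T)\le n^C(\alpha_n(p)+e^{-cn}).$$

*Proof.* Let $\Theta$ be the factor $n^C$ of Lemma 3, taken to be an integer. Set $C_0=3(2d+1)$, $w=10n$, $T=n\Theta$ and $R=(T+1)w$.

The case $p=0$ is trivial. For $p=1$, the probability that a given bond of $E_R$ is vacant at least halves at each step, which suffices.

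For other $p$, define $\lambda$ by $\lambda^{-1}=1+1/(4C_0\Theta)$, and put

$$V(t)=\sum_{j=1}^T\lambda^jH_{jw}(t),\qquad U(t)=\sum_{j=1}^T\lambda^jB_{jw}(t).$$

Combining (1) with Lemmas 3 and 4 gives, for $r=jw$,

$$H_r(t+1)\le H_{r+w}-\Theta^{-1}(H_{r-w}+B_{r-w})+C_0(B_{r+w}-B_r)+|\Lambda_R|\kappa ,$$

where the right side is evaluated at time $t$. Multiply by $\lambda^j$ and sum. Every $H_r$ and $B_r$ involved is at most $Cn|\Lambda_R|$, and $\lambda^T\le e^{-cn}$. The end terms and the $\kappa$ terms therefore total at most $\theta=n^C(\alpha_n+e^{-cn})$. Since $\lambda\ge3/4$,

$$\begin{aligned}V(t+1)&\le\Big(\frac1\lambda-\frac\lambda\Theta\Big)V(t)+\Big(\frac1{4\Theta}-\frac\lambda\Theta\Big)U(t)+\theta\\ &\le\Big(1-\frac1{2\Theta}\Big)V(t)-\frac{U(t)}{2\Theta}+\theta .\end{aligned}$$

Iteration yields $V(T)\le n^Ce^{-cn}+2\Theta\theta$. Since $V(T+1)\ge0$, one more step yields $U(T)\le2\Theta(V(T)+\theta)$. The probability in question is at most $U(T)/\lambda$. ∎

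We can now let the level move. Take $n$ to be the least power of $40$ exceeding $(\log L)^{20}$, so that the bound of Lemma 1 is below $e^{-(\log L)^2}$. Take $\eta=n^{-C}$, with $C$ an integer so large that $\eta TR^d\to0$. A *window* is an interval $[a,b]\subset[0,1]$ of length $3\eta$ whose endpoints are multiples of $\eta$. Any subinterval of $[0,1]$ of length at most $2\eta$ lies in a window.

**Lemma 6.** *Fix $\epsilon>0$, let $L$ be large, and let the window $[a,b]$ be at distance at least $\epsilon$ from $p_c$. Let each $u_t$ be any function of the past and the current labels, and let $\sigma_1$ be arbitrary. Outside an event of probability $e^{-(\log L)^2/2}$, if $u_1,\dots,u_{T-1}\in[a,b]$, then $g_T>b$ when $b<p_c$, and $g_T<a$ when $a>p_c$.*

*Proof.* We may project every $u_t$ onto $[a,b]$, since this changes nothing before the first exit. *Mark* a bond if its label falls in $[a,b]$ at one of the $T$ steps. Marks are independent and have probability at most $3\eta T$. Call $x$ *noisy* if $\Lambda_R(x)$ contains a marked bond, and *quiet* otherwise.

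Consider a path of noisy sites with diameter at least $L/4$, where diagonal steps are allowed. It yields a sequence of at least $L/(20R)$ distinct marked bonds, each within distance $3R$ of the next. The probability that such a sequence exists is at most $dN(CR^d\eta T)^{L/(20R)}$, which is negligible.

Now condition on which labels fall in $[a,b]$ at each of the $T$ steps. Around a quiet site, a satisfied bond is occupied exactly when its label is below $a$, *whatever the value of $u_t$*. The process is therefore SW in $\Lambda_R(x)$, with

$$p=\frac{a}{1-b+a}\in[a,b].$$

This $p$ is $0$, is $1$, or lies in $[\eta,1-\eta]$. By Lemmas 1 and 5, all quiet sites are good in $\omega_T$, except with probability $Nn^Ce^{-(\log L)^2}$.

Suppose $b<p_c$. A spanning cluster at any level up to $b$ contains a path of diameter at least $L/4$, and hence a quiet site. That site would be bad. So $g_T>b$.

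Suppose $a>p_c$. In a coordinate plane, take a strip of width $\lceil L/4\rceil$ that runs around the torus. No noisy path crosses it, so by planar duality it contains a winding nearest-neighbor circuit of quiet sites. Consecutive clusters $\mathcal C_x$ along this circuit intersect. Together they form a winding cluster whose labels are all below $a$. So $g_T<a$. ∎

To deduce the theorems, we first note that $f_t$ is close to $u_t$. For $t\ge2$ at least $N/20$ bonds are satisfied, except with probability $e^{-cN}$. This is clear if $|\omega_{t-1}|\ge N/10$. Otherwise a fixed matching of at least $N/3$ bonds includes at least $2N/15$ bonds between isolated sites, and these are satisfied independently with probability $1/2$. The Dvoretzky–Kiefer–Wolfowitz inequality for the labels of the satisfied bonds then gives

$$P(|f_t-u_t|>N^{-1/3})\le Ce^{-cN^{1/3}}.\tag{4}$$

Choose $A$ so that $(\log L)^A\ge4T/\eta$ for large $L$.

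For the damped algorithm, $T\delta\le\eta$. The levels $u_{t-T+1},\dots,u_{t-1}$ and the allowed range for $u_t$ therefore lie in a window determined by $u_{t-T}$. If $|u_{t-1}-p_c|>2\epsilon$, Lemma 6 places $g_t$ beyond that window, on the side of $p_c$. The level then moves a full $\delta$ toward $p_c$. By a union bound, this rule holds at each of the last $\lceil1/\delta\rceil$ steps up to any given $t\ge2/\delta$, except with probability $o(1/L)$. It forces $|u_t-p_c|\le2\epsilon+\delta$. Together with (4), and after renaming $\epsilon$, this is the first claim of Theorem 1.

For the stationary unmodified algorithm, (4) gives

$$\mathbb E|u_{t+1}-u_t|\le2\sqrt{\operatorname{var}f}+3N^{-1/3}.$$

By Markov's inequality, $u_1,\dots,u_T$ all lie within $\eta$ of $u_0$, except with probability $T/\eta$ times this bound. They then lie in a window determined by $u_0$. If $|u_0-p_c|>2\epsilon$, Lemma 6 puts $g_T=u_T$ outside that window, which is a contradiction. Adding the exceptional probabilities gives the inequality of Theorem 2.

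It remains to treat local observables. In both settings we now know that $u_t\to p_c$ in probability, uniformly over the relevant times. Fix $n$ and $r\gg n$, this time independently of $L$. Consider a translate of $\Lambda_r$ and a run of $r$ consecutive steps. Compare the algorithm with a process that starts the run from the same spins and uses the same randomness, but applies the level $p_c$ inside the cube. The two differ only if some label in the cube falls between $u_t$ and $p_c$. The probability of this tends to zero.

Apply Lemma 4 to the comparison process with $w=1$. We have $Y\le Cr^{d-1}$, $H_{r+1}\le H_r+Cr^{d-1}$ and $H_r\le Cr^d$. Summing over the run shows that the time average of $D_r$ is at most $Cr^{d-1}$. As in Lemma 3, the average of $h_x$ over the run and over $x\in\Lambda_{r-8n}$ is then at most $Cn^d/r$.

Now use Lemma 2, average over the position of the cube and over successive runs, and let $L,M\to\infty$, then $r\to\infty$, then $n\to\infty$. By (c), the laws of $\omega^0$ and $\omega^1$ have the same local limit. The bonds seen from a uniformly chosen site and time therefore converge in law to the critical random-cluster measure. Its clusters are finite, so the spins and bonds converge jointly.

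Finally, let $F_k(x)$ be the average of the translates of $F$ over $\Lambda_k(x)$. Then $|\bar F_t-\langle F\rangle_c|$ is at most the spatial average of $|F_k(x)-\langle F\rangle_c|$. The latter is itself a local observable, and by ergodicity its critical expectation tends to zero as $k\to\infty$. This completes the proofs of both theorems. ∎

Lemma 6 allows any rule for choosing the level, so it has other uses. For example, the same drift argument proves Theorem 1 for the basic probability-changing rule of Ref. [5], in which the level falls by $\delta$ after a spanning step and rises by $\delta$ otherwise, within $[0,1]$.

Several questions remain open. We have not proved that $\operatorname{var}f\to0$ for the unmodified algorithm. Theorem 2 shows that this algorithm can fail only if its fluctuations decay more slowly than every power of $L$ along some sequence of sizes. The constant $A$ is large, and we give no rate for $f\to p_c$. The results concern $f$ and local observables, and they do not identify finite-volume fluctuations with canonical ones. An extension to Potts models would require substitutes for (b)–(d).

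---

[1] R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. **58**, 86 (1987).

[2] J. Machta, Y. S. Choi, A. Lucke, T. Schweizer and L. V. Chayes, Phys. Rev. Lett. **75**, 2792 (1995).

[3] J. Machta, Y. S. Choi, A. Lucke, T. Schweizer and L. Chayes, Phys. Rev. E **54**, 1332 (1996).

[4] K. Moriarty, J. Machta and L. Chayes, Phys. Rev. E **59**, 1425 (1999).

[5] Y. Tomita and Y. Okabe, Phys. Rev. Lett. **86**, 572 (2001).

[6] I. Balog and K. Uzelac, Equilibriumlike extension of the invaded cluster algorithm, arXiv:0805.0711.

[7] S. Wei, A. A. Saberi and Y. Deng, Emergent equilibrium structure along a critical cluster recursion, arXiv:2609.07332.

[8] N. Forien, A planar Ising model of self-organized criticality, arXiv:2002.08337.

[9] A. Blanca, P. Caputo, D. Parisi, A. Sinclair and E. Vigoda, Entropy decay in the Swendsen–Wang dynamics on $\mathbb Z^d$, arXiv:2007.06931.

[10] R. Holley, Commun. Math. Phys. **23**, 87 (1971); R. Holley and D. Stroock, Commun. Math. Phys. **55**, 37 (1977).

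[11] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[12] H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019).

[13] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996), Theorem 3.1; T. Bodineau, Probab. Theory Relat. Fields **132**, 83 (2005). See also Eq. (3.1) of Ref. [14].

[14] H. Duminil-Copin, S. Goswami and A. Raoufi, Commun. Math. Phys. **374**, 891 (2020); arXiv:1808.00439. We use Corollary 1.4, conditioning on all bonds of $E_{2n+1}\setminus E_{2n}$ being occupied, or all being vacant.

[15] C. N. Yang, Phys. Rev. **85**, 808 (1952); M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[16] H. Guo and M. Jerrum, Ann. Appl. Probab. **28**, 1292 (2018); arXiv:1605.00139.

[17] Replace each bond by a path of three bonds, and call it occupied when all three are. The new graph is simple, and by the series law its random-cluster measure at a suitable parameter projects onto the original one. Applying its Poincaré inequality to functions of the projection gives the bound.

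[18] M. Ullrich, SIAM J. Discrete Math. **28**, 37 (2014).

[19] The chain is the one compared with SW dynamics by Ullrich [18]. For the upper bound in (2), see L. Birgé and P. Massart, Bernoulli **4**, 329 (1998); it follows from the pointwise inequality $x\log x-x+1\le(2+\max(\log x,0))(\sqrt x-1)^2$.
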